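\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Maximal extensions of Lorentzian surfaces with a Killing field\\ via the frame bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavard and Mounoud attach a ``universal extension'' to every inextensible smooth function $f$ on an interval. It is the only maximal, simply connected Lorentzian surface without saddles at infinity carrying a complete Killing field whose norm is given by $f$. We give a short proof of this existence and uniqueness theorem. The frame bundle of the extension is obtained in one step, as the product of a line with a universal cover of the smooth part of the surface $2pq+f(x)=0$. The extension is its quotient by the boosts. No reflection has to be chosen and no saddle has to be adjoined.
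\end{abstract}

\selectlanguage{french}
\begin{abstract}
On donne une preuve courte du théorème de Bavard et Mounoud sur l'existence et l'unicité de l'extension universelle associée à une fonction lisse inextensible $f$. Le fibré des repères de cette extension s'obtient directement comme produit d'une droite par un revêtement universel de la partie lisse de la surface $2pq+f(x)=0$. Il n'y a ni réflexion à choisir, ni selle à adjoindre.
\end{abstract}
\selectlanguage{english}

\section{Introduction}

Near a point where it does not vanish, a Killing field of a Lorentzian surface can be written $\partial_y$ in coordinates in which the metric is
\setcounter{equation}{-1}
\begin{equation}\label{eq-ribbon}
2\,dx\,dy+f(x)\,dy^2 .
\end{equation}
Such a chart usually shows only part of the surface: for $f(x)=1-2M/x$ it covers half of the Kruskal plane. The problem of continuing \eqref{eq-ribbon} as far as possible was studied with block diagrams by Walker \cite{Walker} and by Klösch and Strobl \cite{KS2}. Bavard and Mounoud \cite{BM} solved it for an arbitrary smooth $f$, and based their classification of Lorentzian tori with a Killing field on the resulting \emph{universal extension}. The aim of this note is to give a short proof that this extension exists and is unique.

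We use the terminology of \cite{BM}. Surfaces are smooth, connected, Hausdorff and without boundary, and Killing fields are non-trivial and complete. Let $X$ be a simply connected Lorentzian surface with a Killing field $K$. If $\nu$ is one of its two area forms, then $i_K\nu$ is closed, and its primitives are called \emph{transverse coordinates}. Let $f\in\mcC^\infty(I,\R)$, where $I$ is an open interval. The pair $(X,K)$ is \emph{of class $[f]$} if some transverse coordinate $x$ satisfies
\[
x(X)=I\qquad\text{and}\qquad \langle K,K\rangle=f\circ x .
\]
It has \emph{no saddles at infinity} if every lightlike orbit of $K$ lies on a complete null geodesic. The surface is \emph{L-complete} if all its null geodesics are complete, and \emph{maximal} if it is not isometric to a proper open subset of a Lorentzian surface. Finally, $f$ is \emph{inextensible} if it has no smooth extension to a larger open interval.

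\begin{theo}[{\cite[Théorème 1.1]{BM}; see Propositions \ref{prop-full}, \ref{prop-model} and \ref{prop-dev}}]\label{theo-main}
Let $f\in\mcC^\infty(I,\R)$ be inextensible. There is a Lorentzian surface $E_f$ with a complete Killing field $K_f$ such that $(E_f,K_f)$ is simply connected, maximal, of class $[f]$ and without saddles at infinity. It is L-complete if $I=\R$. Any pair $(X,K)$ with these four properties is isometric to $E_f$ by an isometry sending $K$ to $K_f$.
\end{theo}

The zeros of $f$ may be degenerate, accumulate or fill intervals, and constant curvature is allowed. For uniqueness we shall only use that $X$ has no proper extension to which $K$ extends as a complete Killing field. The theorem therefore holds for both notions of maximality considered in \cite{BM}.

The original proof glues copies of the ribbon $I\times\R$, with the metric \eqref{eq-ribbon}, by local reflections. The copies are indexed by a $2$-torsion group, which keeps the result Hausdorff. The zeros of the Killing field, or saddles, are adjoined afterwards. The obstruction to doing so is the holonomy of a transverse projective structure, and the reflections are adjusted inductively to remove it. For uniqueness, one proves that the saddles are rigid, extends the reflections to global isometries, and shows that a developing map is injective by studying cycles of ribbons. Mounoud \cite{Mounoud} later shortened the treatment of the saddles and indexed the ribbons by a Coxeter group, relying on \cite{BM} for uniqueness. Building on \cite{BM}, Mehidi \cite{Mehidi} described all maximal simply connected surfaces with a Killing field through their orbit spaces.

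We work instead on the bundle of null frames. If $p$ and $q$ are the derivatives of $x$ along the two vectors of a frame, then $(x,p,q)$ takes its values in the smooth part $S$ of the surface
\[
2pq+f(x)=0 .
\]
Saddles correspond to ordinary points of $S$, so they need no separate treatment. Let $\Sigma$ be the universal cover of a component of $S$. A primitive of a $2$-form on $\Sigma$ turns $\Sigma\times\R$ into the frame bundle of $E_f$, and a primitive of a $1$-form gives the developing map. The one delicate point is that the boosts act properly on $\Sigma\times\R$ (Lemma \ref{lemm-proper}).

Several ideas come from elsewhere. Recovering a geometry from the invariants of its frame bundle is Cartan's method, see \cite[Appendix A]{Bryant}. Fernandes and Struchiner \cite{FS} reduce the existence of complete solutions of such problems to an integrability condition on a Lie algebroid, and Lemmas \ref{lemm-lift} and \ref{lemm-proper} amount to checking a condition of this kind by hand. The components of $S$ are symplectic leaves of the Poisson sigma models of two-dimensional gravity \cite{KS1,KS2}, and connections with prescribed curvature, as in Lemma \ref{lemm-lift}, appear in that setting in \cite{BS}. Lemma \ref{lemm-proper} was suggested by the Hausdorff property of the orbit space of a lifted Anosov flow \cite{Barbot,Fenley}. The two arguments on maximality in Proposition \ref{prop-full} are adapted from \cite[\S3.1]{BM}. No result of these papers is assumed. Apart from a short corollary on tori, we do not revisit the other theorems of \cite{BM}.

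\renewcommand\contentsname{Contents of the article}
\tableofcontents

\section{Frames associated with a Killing field}

From now on $f\in\mcC^\infty(I,\R)$ is inextensible and
\[
h=-f/2 .
\]
We write $h'$ and $h''$ for $h'(x)$ and $h''(x)$, and $Y^s$ for the flow of a vector field $Y$. In this section $(X,K)$ is simply connected and of class $[f]$, with $dx=i_K\nu$. Since $x(X)$ is open, $X$ is not compact, so it is diffeomorphic to $\R^2$.

\subsection{Structure equations}

A \emph{frame} is a pair $(e_1,e_2)$ of null vectors at a point with $\langle e_1,e_2\rangle=\nu(e_1,e_2)=1$. The frames form a principal $\R^*$-bundle with two components, exchanged by $(e_1,e_2)\mapsto(-e_1,-e_2)$. Let $P_X$ be one of them. It is diffeomorphic to $X\times\R$, hence simply connected.

Let $H$ be the generator of the boosts $(e_1,e_2)\mapsto(e^se_1,e^{-s}e_2)$, and let $A$ and $B$ be the horizontal lifts of $e_1$ and $e_2$ for the Levi-Civita connection. An orbit of $A$ (resp.\ $B$) is a parallel frame along the null geodesic with velocity $e_1$ (resp.\ $e_2$). Up to direction, every null geodesic arises in this way, and the maximal ones parametrise the leaves of the two null foliations. If $\kappa$ is the curvature, the usual structure equations \cite[Chap.~III]{KN} read
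\[
[H,A]=A,\qquad [H,B]=-B,\qquad [A,B]=-\kappa H .
\]
Define functions on $P_X$ by $p=dx(e_1)$ and $q=dx(e_2)$. The equation $dx=i_K\nu$ is equivalent to
\begin{equation}\label{eq-K}
K=qe_1-pe_2 .
\end{equation}

\begin{lemm}[structure equations]\label{lemm-structure}
The map $\xi=(x,p,q)$ sends $P_X$ into
\[
S=\{(x,p,q)\in I\times\R^2\ ;\ pq=h(x),\ (p,q,h'(x))\neq0\},
\]
and it sends $A,B,H$ to the vector fields
\begin{equation}\label{eq-fields}
A_0=p\,\partial_x+h'\partial_q,\qquad B_0=q\,\partial_x+h'\partial_p,\qquad H_0=p\,\partial_p-q\,\partial_q .
\end{equation}
Moreover $\kappa=f''(x)/2$, so that
\begin{equation}\label{eq-brackets}
[H,A]=A,\qquad [H,B]=-B,\qquad [A,B]=h''H .
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{eq-K} we have $f(x)=-2pq$, that is, $pq=h(x)$. The derivatives of $x$, and the derivatives along $H$, follow from the definitions. As $\nabla K$ is skew-symmetric, there is a function $\mu$ with $\nabla_{e_1}K=\mu e_1$ and $\nabla_{e_2}K=-\mu e_2$. Differentiating \eqref{eq-K} along parallel frames gives $Ap=Bq=0$ and $Aq=Bp=\mu$. Applying $A$ and $B$ to $pq=h(x)$ then gives $\mu=h'$ wherever $(p,q)\neq0$.

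A non-trivial Killing field never vanishes together with its covariant derivative. Hence $(p,q,\mu)\neq0$ everywhere, the set $\{(p,q)\neq0\}$ is dense, and $\mu=h'$ everywhere. Finally $[A,B]p=h''p$ and $[A,B]q=-h''q$, so $\kappa=-h''$ on the same dense set.
\end{proof}

\subsection{Null geodesics. Maximality}

Since $Ap=Bq=0$, the function $x$ is affine along every null geodesic.

\begin{defi}[full surfaces]
We call $(X,K)$ \emph{full} if its maximal null geodesics satisfy two conditions:
\begin{itemize}
\item[(a)] those on which $x$ is constant are complete;
\item[(b)] the others are mapped onto $I$ by $x$.
\end{itemize}
Equivalently, the flow $A^u$ is defined at a point of $P_X$ whenever $x+pu\in I$, and $B^v$ whenever $x+qv\in I$.
\end{defi}

When $I=\R$, full means L-complete. We shall use the following consequence of the Poincaré--Bendixson theorem \cite{HR}: \emph{in a foliation of the plane, each leaf is a properly embedded line, and a curve transverse to the foliation meets it at most once.}

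\begin{prop}\label{prop-full}
The pair $(X,K)$ is maximal and without saddles at infinity if and only if it is full.
\end{prop}

\begin{proof}
\emph{Condition (a) is the absence of saddles at infinity.} A lightlike orbit of $K$ lies in a leaf of a null foliation. The function $x$ is constant on the orbit, hence on the leaf. Conversely, suppose that $x$ is constant on a maximal null geodesic $\gamma$, say with $\dot\gamma=e_1$. Then $p=0$ and $K=q\dot\gamma$ along $\gamma$. Here $q$ is not identically zero, because $\dot q=h'$ and $(q,h')\neq0$. So $\gamma$ carries a lightlike orbit.

\emph{Maximality implies (b).} Let $\gamma:J\to X$ be a maximal null geodesic with $x(\gamma(u))=u$. By \eqref{eq-K}, $\langle\dot\gamma,K\rangle$ is a constant $\varepsilon=\pm1$. Give $R=I\times\R$ the metric $2\varepsilon\,du\,dy+f(u)\,dy^2$. Then
\[
\phi:J\times\R\to X,\qquad \phi(u,y)=K^y(\gamma(u)),
\]
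is a local isometry sending $\partial_y$ to $K$. It is injective, because $x\circ\phi=u$ and because the orbit of $\gamma(u)$, being transverse to the foliation containing $\gamma$, cannot close up. Its graph is closed in $R\times X$. Indeed, if $(u_n,y_n)$ converges in $R$ and $\phi(u_n,y_n)$ converges in $X$, then $\gamma(u_n)=K^{-y_n}\phi(u_n,y_n)$ converges, and $\lim u_n\in J$ since $\gamma$ is proper. Gluing $R$ to $X$ by $\phi$ therefore gives a Hausdorff surface, which extends $X$ and carries a complete Killing field extending $K$. By maximality, $J=I$.

\emph{A full surface is maximal.} Suppose that $X$ is a proper open subset of $X'$. Any two points of $X'$ are joined by a broken null geodesic. So some null geodesic $\gamma$ of $X'$, defined near $[0,1]$, has $\gamma([0,1))\subset X$ and $\gamma(1)\notin X$. Write $x(\gamma(u))=x_0+cu$ for $0\leq u<1$. Fullness forces $x_0+c\notin I$, so $c\neq0$ and $x_0+c$ is an endpoint of $I$. The curvature of $X'$ at $\gamma(u)$ is a smooth function of $u$, equal to $f''(x_0+cu)/2$ for $0\leq u<1$. Thus $f''$, and with it $f$, extends smoothly beyond this endpoint, a contradiction.
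\end{proof}

It remains to show that there is exactly one full, simply connected surface of class $[f]$.

\section{Maximal extensions}

\subsection{Construction of the model}

The set $S$ is a smooth surface, since the differential of $pq-h(x)$ does not vanish on it. The fields \eqref{eq-fields} are tangent to $S$ and span its tangent planes. They satisfy the relations \eqref{eq-brackets}, as well as
\[
qA_0-pB_0+h'H_0=0 .
\]
Their flows on $S$ are explicit: $H_0^s(x,p,q)=(x,e^sp,e^{-s}q)$, and
\[
A_0^u(x,p,q)=\Big(x+pu,\ p,\ q+\int_0^uh'(x+pr)\,dr\Big)
\]
is defined whenever $x+pu\in I$. The flow of $B_0$ is obtained by exchanging $p$ and $q$.

The part $\{p>0\}$ of $S$ has global coordinates $(x,p)\in I\times(0,\infty)$. Let $\Sigma$ be the universal cover of the component of $S$ containing it. We keep the same names for the lifts to $\Sigma$ of functions and vector fields. Since $x(\Sigma)=I$, the surface $\Sigma$ is diffeomorphic to $\R^2$. The four sets $\{\pm p>0\}$ and $\{\pm q>0\}$ of $S$ are simply connected. Hence each component of $\{p\neq0\}$ in $\Sigma$ is identified with $I\times(0,\infty)$ by $(x,|p|)$, and each component of $\{q\neq0\}$ is identified with it by $(x,|q|)$.

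Put $P=\Sigma\times\R$, and let $t$ be the coordinate on the second factor.

\begin{lemm}[lifting]\label{lemm-lift}
The fields $A_0,B_0,H_0$ lift to fields $A,B,H$ on $P$ which commute with $\partial_t$, form a basis at each point, and satisfy \eqref{eq-brackets} and
\begin{equation}\label{eq-dt}
\partial_t=qA-pB+h'H .
\end{equation}
\end{lemm}

\begin{proof}
With $N=p^2+q^2+h'^2>0$, start from the lifts
\[
A=A_0+\frac qN\,\partial_t,\qquad B=B_0-\frac pN\,\partial_t,\qquad H=H_0+\frac{h'}N\,\partial_t .
\]
They commute with $\partial_t$ and satisfy \eqref{eq-dt}. Their projections span $T\Sigma$, so they form a basis. For $Y,Z\in\{A,B,H\}$, let $\{Y,Z\}$ be the value that \eqref{eq-brackets} prescribes for $[Y,Z]$. As these relations hold on $\Sigma$, the formula
\[
[Y,Z]=\{Y,Z\}+\Omega(Y,Z)\,\partial_t
\]
defines a $2$-form $\Omega$ on $P$, invariant under translation in $t$. By \eqref{eq-dt},
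\begin{align*}
0=[A,\partial_t]&=h'A-p[A,B]+ph''H+h'[A,H],\\
0=[B,\partial_t]&=q[B,A]-h'B+qh''H+h'[B,H],\\
0=[H,\partial_t]&=-qA+q[H,A]-pB-p[H,B].
\end{align*}
Each right-hand side vanishes when the brackets are given their prescribed values. What is left is $\Omega(Y,\partial_t)=0$ for $Y=A,B,H$. So $\Omega$ is the pull-back of a $2$-form on the plane $\Sigma$, and $\Omega=d\beta$ with $\beta$ also pulled back from $\Sigma$.

Replace each $Y$ by $Y'=Y-\beta(Y)\partial_t$. This preserves \eqref{eq-dt}, and
\begin{align*}
[Y',Z']&=[Y,Z]-\big(d\beta(Y,Z)+\beta([Y,Z])\big)\partial_t\\
&=\{Y,Z\}-\beta(\{Y,Z\})\,\partial_t ,
\end{align*}
which is \eqref{eq-brackets} for the new fields.
\end{proof}

Along an orbit of one of these lifts, $t$ is obtained by a quadrature. The orbit is therefore defined on the same interval as its projection to $S$. In particular $H$ is complete. From \eqref{eq-brackets} we get
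\begin{equation}\label{eq-commute}
H^sA^u=A^{e^{-s}u}H^s,\qquad H^{-s}B^v=B^{e^{-s}v}H^{-s}.
\end{equation}

\begin{lemm}[properness]\label{lemm-proper}
The flow of $H$ acts properly on $P$.
\end{lemm}

\begin{proof}
Otherwise there are sequences $z_n\to z$ and $z_n'=H^{s_n}z_n\to z'$ with $s_n\to+\infty$. Since $p(z_n')=e^{s_n}p(z_n)$ and $q(z_n')=e^{-s_n}q(z_n)$, we have $p(z)=q(z')=0$. So $x_0=x(z)=x(z')$ is a zero of $h$.

\emph{We may assume that $q(z)\neq0$ and $p(z')\neq0$.} If $q(z)=0$, then $h'(x_0)\neq0$, and $q(A^1z)=h'(x_0)$. Replace $z_n$ by $A^1z_n$. By \eqref{eq-commute}, $z_n'$ becomes $A^{e^{-s_n}}z_n'$, which still tends to $z'$. If $p(z')=0$, replace $z_n'$ by $B^1z_n'$ in the same way.

Let $U\subset\Sigma$ be the component of $\{p\neq0\}$ over which $z'$ lies, and $V\subset\Sigma$ the component of $\{q\neq0\}$ over which $z$ lies. Both are invariant under $H_0$, so $z_n$ and $z_n'$ lie over $U\cap V$ for large $n$. On $U\cap V$ we have $h(x)=pq\neq0$.

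\emph{The set $U\cap V$ is connected.} Suppose that $m,m'\in U\cap V$ and that $h$ has a zero $b$ with $x(m)<b<x(m')$. The set $\Gamma=\{x=b,\ p=0\}$ is a one-dimensional submanifold, closed in $\Sigma$. It misses $U$, and it meets $V$ along $\{x=b\}$. Go from $m$ to $m'$ in $V$ along a straight segment in the coordinates $(x,q)$, and come back in $U$. This loop crosses $\Gamma$ exactly once, transversally. That is impossible, since $\Sigma$ is simply connected and the intersection number modulo $2$ is a homotopy invariant. Hence $x(U\cap V)$ lies in a single component $C$ of $\{h\neq0\}$. The set $U\cap x^{-1}(C)$ is connected and meets $V$, and $q$ does not vanish on it. It is therefore equal to $U\cap V$.

\emph{Conclusion.} Consider the $1$-forms $\eta$ on $U\times\R$ and $\eta'$ on $V\times\R$ whose values on $(A,B,H)$ are $(0,1/p,0)$ and $(1/q,0,0)$. They are closed by \eqref{eq-fields} and \eqref{eq-brackets}. For instance,
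\[
d\eta(H,A)=0,\qquad d\eta(H,B)=H(1/p)+1/p=0,\qquad d\eta(A,B)=A(1/p)=0 .
\]
Their domains are simply connected, so $\eta=dy$ and $\eta'=dy'$, and the functions $y,y'$ are invariant under $H$. On the connected set $(U\cap V)\times\R$ we have $\eta+\eta'=dx/h(x)$, as one sees by evaluating on $A,B,H$. Hence $y+y'=G(x)$ there, for a primitive $G$ of $1/h$ on $C$. It follows that
\[
G(x(z_n))=y(z_n')+y'(z_n)\longrightarrow y(z')+y'(z),
\]
a finite limit. But $x(z_n)$ tends to the endpoint $x_0$ of $C$, where $h(x)=O(|x-x_0|)$. So $|G(x(z_n))|\to\infty$, a contradiction.
\end{proof}

\begin{prop}[existence]\label{prop-model}
The quotient $E_f$ of $P$ by the flow of $H$ is a simply connected Lorentzian surface with frame bundle $P$. The field $\partial_t$ induces a complete Killing field $K_f$, and $(E_f,K_f)$ is full and of class $[f]$.
\end{prop}

\begin{proof}
A proper action of $\R$ is free, as its stabilisers are compact. A free and proper action makes $\pi:P\to E_f$ a principal $\R$-bundle over a Hausdorff manifold \cite[Chap.~21]{Lee}. Since $P$ is simply connected and the fibres are connected, $E_f$ is simply connected.

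For $z\in P$, the vectors $e_1(z)=d\pi(A_z)$ and $e_2(z)=d\pi(B_z)$ form a basis. By \eqref{eq-commute}, replacing $z$ by $H^sz$ multiplies them by $e^s$ and $e^{-s}$. So there are a unique Lorentzian metric and area form $\nu$ on $E_f$ for which these bases are frames, and $P$ is identified with a component of the frame bundle. The planes spanned by $A$ and $B$ are invariant under $H$. They define a metric connection for which $A,B$ are the horizontal lifts of $e_1,e_2$. Its torsion vanishes because $[A,B]$ is vertical, so it is the Levi-Civita connection.

Translations in $t$ preserve $A,B,H$, so they induce isometries of $E_f$. By \eqref{eq-dt} their generator is $K_f=qe_1-pe_2$, which is not identically zero. The function $x$ descends to $E_f$, with $dx(e_1)=p$ and $dx(e_2)=q$. Hence $dx=i_{K_f}\nu$, $x(E_f)=I$ and $\langle K_f,K_f\rangle=-2pq=f(x)$. Finally, $A^u$ and $B^v$ are defined whenever $x+pu\in I$ and $x+qv\in I$ respectively, which is fullness.
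\end{proof}

\begin{rema}
In the language of \cite{BM}, the components of $\{p\neq0\}$ and $\{q\neq0\}$ correspond to the maximal ribbons, and the zeros of $H_0$ to the saddles. The relation $y+y'=G(x)$ expresses a generic reflection. The compatibility of these reflections around the saddles, which has to be arranged in \cite{BM}, is here a by-product of Lemma \ref{lemm-lift}.
\end{rema}

\subsection{Development and uniqueness}

\begin{prop}[developing map]\label{prop-dev}
Let $(X,K)$ be simply connected and of class $[f]$. There is a local isometry $\mcD:X\to E_f$ sending $K$ to $K_f$. If $(X,K)$ is full, then $\mcD$ is an isometry.
\end{prop}

\begin{proof}
We may assume that $p>0$ somewhere on $P_X$. Indeed, if $p\equiv0$, then $f=0$ and $I=\R$, and we replace $(\nu,x)$ by $(-\nu,-x)$, which exchanges the two null directions. If $p\not\equiv0$, we choose the component $P_X$ accordingly. As $P_X$ is simply connected, the map $\xi$ of Lemma \ref{lemm-structure} now lifts to $\tilde\xi:P_X\to\Sigma$.

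The functions $At$, $Bt$, $Ht$ on $P$ do not depend on $t$, so they can be composed with $\tilde\xi$. Let $\tau$ be the $1$-form on $P_X$ taking these three composites as its values on $A,B,H$. The map $\tilde\xi$ sends $A,B,H$ to $A_0,B_0,H_0$, and the relations \eqref{eq-brackets} are the same on $P_X$ and on $P$. So for $Y,Z\in\{A,B,H\}$, the function
\[
d\tau(Y,Z)=Y\tau(Z)-Z\tau(Y)-\tau([Y,Z])
\]
is the composite with $\tilde\xi$ of the corresponding expression for $dt$, which is zero. Thus $\tau=d\theta$, and the map
\[
D=(\tilde\xi,\theta):P_X\to P
\]
sends $A,B,H$ to $A,B,H$ and preserves $x,p,q$. It descends to a map $\mcD:X\to E_f$ whose differential sends each frame $w$ to the frame $D(w)$. So $\mcD$ is a local isometry. It preserves $x$, and it sends $K$ to $K_f$ by \eqref{eq-K}.

Suppose that $X$ is full. Then each of the three flows is defined at $w\in P_X$ for exactly the same times as at $D(w)$. Given $z\in P$, the map $\psi_z(u,v,s)=H^sB^vA^uz$ is a diffeomorphism from a small open cube $Q$ around $0$ onto a neighbourhood $O$ of $z$. For each $w\in D^{-1}(z)$, the analogous map $\psi_w$ is defined on $Q$, and $D\circ\psi_w=\psi_z$. Following the three flows backwards, we see that each point of $D^{-1}(O)$ lies in exactly one of the sets $\psi_w(Q)$. Hence $D$ is a covering map. As $P_X$ is connected and $P$ is simply connected, $D$ is a diffeomorphism, and so is $\mcD$.
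\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
By Proposition \ref{prop-model}, $(E_f,K_f)$ is simply connected, of class $[f]$ and full. It is therefore L-complete if $I=\R$. By Proposition \ref{prop-full}, it is maximal and without saddles at infinity. Any pair $(X,K)$ with the four properties of the theorem is full by Proposition \ref{prop-full}, hence isometric to $(E_f,K_f)$ by Proposition \ref{prop-dev}.
\end{proof}

\subsection{Tori}

The developing map also recovers the embedding statement of \cite[Théorème 1.5]{BM}.

\begin{coro}[universal extension of a torus]
Let $T$ be a Lorentzian torus with a non-trivial Killing field $K$. Its universal cover $\widetilde T$ is of class $[f]$ for some $f\in\mcC^\infty(\R,\R)$, and it embeds isometrically in the L-complete surface $E_f$.
\end{coro}

\begin{proof}
At a zero of $K$, the endomorphism $\nabla K$ is non-zero and skew-symmetric, so the zero has index $-1$. By the Poincaré--Hopf theorem, $K$ has no zeros. Choose a vector field $Y$ on $T$ with $\nu(K,Y)=1$. Its lift is complete and satisfies $Yx=1$, so its flow identifies $\widetilde T$ with $\R\times x^{-1}(0)$. Each level of $x$ is therefore connected, and is a single orbit of $K$. Thus $\langle K,K\rangle=f\circ x$ with $f$ smooth on $\R$.

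The map $\mcD$ preserves $x$, so it separates these orbits. A non-trivial orbit of $K_f$ is transverse to one of the null foliations of the plane $E_f$, and cannot close up. So $\mcD$ is also injective on each orbit.
\end{proof}

\end{document}
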